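# C-projectively equivalent Kähler metrics: local normal forms at singular points

Claude

*Autonomous unpublished manuscript*

**Contents.** 1. Introduction. 2. Admissible singularities. 3. Reducing $A$ to a pre-normal form. 4. Normal forms. 5. Examples. 6. Summary.

## 1. Introduction

Two Kähler metrics $g,\hat g$ of arbitrary signature on a complex manifold $(M,J)$ are *c-projectively equivalent* if they have the same $J$-planar curves. These are the curves whose acceleration lies in the complex line spanned by the velocity. Otsuki and Tashiro [OT] introduced this notion as the Kähler replacement for geodesic equivalence, and Domashev and Mikeš [DM] reduced it to a linear equation. The same equation later reappeared in the theory of Hamiltonian 2-forms [ACG, ACGT]. It governs Bochner-flat metrics [Br, BR] and underlies the proofs of the Yano–Obata conjecture [MR, BMR]. A systematic account is given in [CEMN].

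The Kähler version of Beltrami's problem asks for a *local description of all c-projectively equivalent pairs*. Near generic points, normal forms were found by Apostolov, Calderbank and Gauduchon [ACG] for positive definite metrics, and by Bolsinov, Matveev and Rosemann [BMR] in arbitrary signature. Singular points of positive definite metrics are covered by the global classification [ACGT] when the manifold is compact. For indefinite metrics we know of no earlier description of singular points, even in complex dimension two. For ordinary geodesic equivalence, singular points were studied by Matveev [Ma] in the Riemannian case and by Akpan and Bolsinov [AB] on pseudo-Riemannian surfaces.

This paper solves the problem for real analytic Kähler metrics near an arbitrary point, in every dimension and signature.

| | Positive definite | Arbitrary signature |
|---|---|---|
| **Generic points** | [ACG] | [BMR] |
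| **Singular points** | [ACGT], on compact manifolds | Theorems 1 and 2 |

We work with the linear form of the problem. Regard $TM$ as a complex bundle, and let $h$ be the Hermitian form, linear in its first argument, with $g=\operatorname{Re}h$. Traces and determinants are complex.

**Fact** ([DM], see also [BMR]). Write $\hat g=|\det A|^{-1}g(A^{-1}\cdot,\cdot)$ with a complex linear self-adjoint operator $A$. Then $\hat g$ is a Kähler metric c-projectively equivalent to $g$ if and only if, for some vector field $\Lambda$,
$$(\nabla_XA)Y=h(Y,\Lambda)X+h(Y,X)\Lambda. \tag{1}$$

Adding a constant multiple of the identity to $A$ preserves (1), so we allow $A$ to be degenerate. The question becomes:

*What are the germs of pairs $(g,A)$ satisfying (1), and when are two of them isomorphic?*

The known normal forms use the non-constant eigenvalues of $A$ as coordinates and pass to the quotient by a family of commuting Killing fields. Both steps can fail at a singular point. Eigenvalues collide, Jordan blocks appear, and the Killing fields become dependent or isotropic.

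We avoid both steps by treating $z$ and $\bar z$ as independent null coordinates. We first show that all eigenvalues meeting at a point are governed by one function of one variable. We then consider the Kähler potentials $\Phi(t)$ of the whole family of metrics corresponding to $A-t$. The singular part in $t$ of a certain exponential expression in $\Phi$ satisfies a *linear* system, which can be solved explicitly. This singular part determines the pair.

Our standing assumptions are:

- $g$ and $A$ are real analytic. The $C^\infty$ case is not treated.
- $M$ is a small neighbourhood of a point $\mathsf p$, and $n=\dim_{\mathbb C}M\ge2$.

## 2. Admissible singularities

A point is *generic* if the Jordan type of $A$ is constant near it, and *singular* otherwise. The results below apply to both kinds of points.

Let $z$ be a column of holomorphic coordinates centred at $\mathsf p$, and let $w=\bar z^{\,T}$. We regard analytic functions as holomorphic germs in $x=(z,w)\in\mathbb C^{2n}$, possibly depending on a parameter $t$. For a matrix function $S$ put
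$$S^*(t,z,w)=\overline{S(\bar t,\bar w^T,\bar z^T)}^{\,T},$$
and call $S$ *real* if $S^*=S$. We write $\partial$ for the row of $z$-derivatives and $\bar\partial$ for the column of $w$-derivatives.

If $\varphi$ is a Kähler potential, then $h(X,Y)=Y^*HX$ with $H=\bar\partial\partial\varphi$. The operator $A$ is self-adjoint when $HA$ is real. From now on $\nabla$ denotes the $(1,0)$-part of the connection. Equation (1) splits into
$$\nabla_XA=X\lambda,\qquad \frac{\partial A}{\partial w_k}=\Lambda H_k, \tag{2}$$
where $\lambda=\Lambda^*H$ and $H_k$ is the $k$-th row of $H$. For self-adjoint $A$ these equations are adjoint to each other, so either one suffices. Put
$$R=(t-A)^{-1},\qquad \chi=\det(t-A),\qquad m=\lambda R\Lambda,\qquad BX=\nabla_X\Lambda .$$
The next lemma collects known facts [ACG, CEMN] in the form we need.

**Lemma 1.** *The field $\Lambda$ is holomorphic and $\nabla\lambda=0$. The operator $B$ is self-adjoint and commutes with $A$. The coefficients of $\chi$ are Killing potentials. Moreover,*
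$$\partial\log\chi=-\lambda R,\qquad \bar\partial\log\chi=-HR\Lambda,\qquad \bar\partial\partial\log\chi=-HR(B+m), \tag{3}$$
$$\partial m=\lambda R(B+m),\qquad \bar\partial m=HR(B+m)\Lambda. \tag{4}$$

*Proof.* Cross-differentiating the second equation in (2) gives $\Lambda_{w_l}H_k=\Lambda_{w_k}H_l$. The rows of $H$ are independent and $n\ge2$, so $\Lambda$ does not depend on $w$. The adjoint statement is $\nabla\lambda=0$.

The trace of (2) gives $\lambda=\partial\operatorname{tr}A$. Hence $HB=\bar\partial\partial\operatorname{tr}A=\bar\partial\lambda$ is real. Equation (2) also gives the first two formulas in (3), as well as
$$\nabla_XR=RX\lambda R,\qquad R_{w_k}=R\Lambda H_kR .$$
Therefore $\bar\partial\partial\log\chi=-H(B+m)R$. This matrix is real, so $BR=RB$.

Differentiating $m$ gives the first formula in (4), and the second is its adjoint. Finally,
$$\nabla_X\partial\chi=\chi(\lambda RX)\lambda R-\chi\lambda RX\lambda R=0 .$$
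Thus each coefficient of $\chi$ has a $J$-invariant Hessian, and $J$ times its gradient is a Killing field. ∎

A subscript $0$ on $H,A,\Lambda,\lambda,R,\chi,m$ denotes the value at $\mathsf p$. Let $\Sigma$ be the spectrum of $A_0$. For $c\in\Sigma$ put $\tau=t-c$ and write
$$\chi=\tau^{\kappa}\tilde\chi,\qquad \rho=\tilde\chi|_{t=c}\not\equiv0 .$$
So $\kappa\ge0$ is the multiplicity of $c$ as a constant eigenvalue. We call $c$ *active* if $\rho(\mathsf p)=0$, that is, if a non-constant eigenvalue takes the value $c$ at $\mathsf p$. Otherwise $c$ is *passive*.

Let $F(t)$ be a real function holomorphic near $\Sigma$, and put $Q=F/\chi-m$. We call $F$ *admissible* if
$$P:=\frac F\chi R+H^{-1}\bar\partial\partial\log\chi=R\,(Q-B) \tag{5}$$
is holomorphic near $\Sigma\times\{\mathsf p\}$. Then $Q$ is holomorphic too, since $Q\cdot\mathrm{Id}=B+(t-A)P$. We put $q(t)=Q(t,\mathsf p)$ and
$$L(t)=\begin{pmatrix}t-A_0&\Lambda_0\\ \lambda_0&-q(t)\end{pmatrix}. \tag{6}$$
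Note that $\det L=-F$. Similar bordered matrices occur in [Br] and in the tractor form of (1) in [CEMN]. Here the corner entry is a holomorphic function of $t$.

Near each $c\in\Sigma$, the matrix $L$ has a Smith normal form
$$U(t)L(t)V(t)=\operatorname{diag}(\tau^{k_0},\dots,\tau^{k_n}),\qquad k_0\ge k_1\ge\dots\ge k_n\ge0, \tag{7}$$
with $U,V$ holomorphic and invertible. We allow $k_0=\infty$, meaning $\tau^{k_0}=0$. The other *exponents* $k_i$ are finite because $\chi_0\not\equiv 0$. Since $\operatorname{diag}(H_0,1)L$ is real, the exponents at $c$ and $\bar c$ agree.

**Theorem 1.** *Let $(g,A)$ satisfy (1), and let $c\in\Sigma$.*

1. *The function $\rho$ vanishes at $\mathsf p$ to order at most two.*
2. *An admissible $F$ exists. It is unique near every active eigenvalue, and it can be taken to be zero near every passive one.*
3. *For any admissible $F$, the order of $F/\tau^\kappa$ at $c$ is $k_0$. At nearby points with $\rho\ne0$, the sizes of the Jordan blocks of $A$ with eigenvalue $c$ are the non-zero numbers among $k_1,\dots,k_n$. In particular, $\kappa=k_1+\dots+k_n$.*

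*Proof.* If $c$ is passive, then $\bar\partial\partial\log\chi=\bar\partial\partial\log\tilde\chi$ is holomorphic near $(c,\mathsf p)$, so $F=0$ works there. In Steps 1–3 we assume that $c$ is active.

*Step 1: the order of $\rho$.* The real and imaginary parts of $\rho$ are Killing potentials, and a Killing field is determined by its 1-jet. Hence the 2-jet of $\rho$ at $\mathsf p$ is non-zero. This proves item 1.

If $d\rho(\mathsf p)\neq0$, we can use $\tilde\chi$ as one of a system of $t$-dependent coordinates on $\mathbb C^{2n}$. Otherwise the quadratic part of $\rho$ is a non-zero bilinear form in $z$ and $w$, so it has rank at least two. The Morse lemma with parameters then gives $t$-dependent coordinates $(x_1,x_2,x')$ with
$$\tilde\chi=x_1x_2+e(t,x'),\qquad e(c,0)=0. \tag{8}$$

In both cases the germ $\tilde\chi$ has no repeated factor. Also, none of its roots near $c$ is locally constant. Such a root would be an eigenvalue of $A_0$, hence equal to $c$, whereas $\rho\not\equiv0$. So for $x$ in a dense open set $\Omega$, all these roots are simple, differ from $c$, and have non-zero differential.

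*Step 2: the function $F$.* The function $r=\tilde\chi m=-\partial\tilde\chi\cdot\Lambda$ is holomorphic. By (3) and (4),
$$d_x\tilde\chi=-\tilde\chi\,(\lambda R,\ HR\Lambda),\qquad d_xr=\tilde\chi\,(\lambda RB,\ HRB\Lambda).$$
Let $x\in\Omega$, let $\theta$ be a root of $\tilde\chi$ near $c$, and let $\Pi=\operatorname{Res}_{t=\theta}R$. This projector has rank one and commutes with $B$, so $\Pi B=b\Pi$ for a scalar $b$. Hence $d_xr=-b\,d_x\tilde\chi$ at $(\theta,x)$.

Such points are dense in $\{\tilde\chi=0\}$, and $\tilde\chi$ has no repeated factor. It follows that $\tilde\chi$ divides $Yr$ for every $t$-dependent holomorphic vector field $Y$ on $\mathbb C^{2n}$ with $Y\tilde\chi=0$.

We claim that $r$ is congruent modulo $\tilde\chi$ to a function $\tilde F(t)$. This is immediate when $\tilde\chi$ is a coordinate. In case (8), replacing $x_1x_2$ by $-e$ shows that $r$ is congruent to a germ
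$$r_0(t,x')+x_1r_1(t,x_1,x')+x_2r_2(t,x_2,x').$$
A germ of this shape that is divisible by $\tilde\chi$ must vanish. Indeed, the coefficients $s_{ij}$ of $x_1^ix_2^j$ in the quotient satisfy $s_{ij}=-e\,s_{i+1,j+1}$, so they are divisible by every power of $e$.

Taking $Y=x_1\partial_{x_1}-x_2\partial_{x_2}$ now gives $r_1=r_2=0$. Taking $Y=x_2\partial_{x'_i}-e_{x'_i}\partial_{x_1}$ shows that $r_0$ does not depend on $x'$. The claim follows.

Put $F=\tau^\kappa\tilde F$. Then $Q=(\tilde F-r)/\tilde\chi$ is holomorphic. By (3) and (4),
$$\partial Q=\lambda P,\qquad\bar\partial Q=HP\Lambda. \tag{9}$$
The residue of $P$ at $\theta$ is $(Q(\theta)-b)\Pi$, and $(\lambda\Pi,H\Pi\Lambda)=d\theta\ne0$. So (9) forces $Q(\theta)=b$. Thus, for $x\in\Omega$, the only possible pole of $P$ near $c$ is $c$ itself.

*Step 3: there is no pole at $c$.* Let $C=\frac1{2\pi i}\oint P\,dt$, taken over a small circle about $c$. This matrix is holomorphic near $\mathsf p$. Since $Q$ is holomorphic, so is $P-RC$. By Step 2, $RC$ is a finite sum $\sum_j\tau^{-j-1}(A-c)^jC$.

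Suppose that $C\not\equiv0$, and let $S\not\equiv0$ be the coefficient of the highest pole. It is holomorphic near $\mathsf p$. By (5), on $\{\rho\neq0\}$ it is also the highest polar coefficient of $T=\tilde FR/\tilde\chi$ at $c$. We have
$$\nabla_XT=-TX\,\partial\log\tilde\chi-(X\log\tilde\chi)\,T,$$
and therefore
$$\rho\,\nabla_XS=-SX\,\partial\rho-(X\rho)\,S. \tag{10}$$

We exclude this by comparing lowest Taylor terms in null coordinates, a device used for surfaces in [AB]. Applying $*$ interchanges $c$ with $\bar c$ and $z$ with $w$. So we may assume that the lowest homogeneous part of $\rho$ involves $z$.

Among the terms of lowest total degree in $\rho$ and in $S$, keep those of highest degree in $z$. Call the results $\rho'$ and $S'$, and let their degrees in $z$ be $i\ge1$ and $j\ge0$. With $X=z$, equation (10) gives
$$(i+j)\rho'S'=-S'z\,\partial\rho'.$$
Multiplying on the right by $z$ yields $(2i+j)\rho'S'z=0$. Hence $S'z=0$, and then $S'=0$, a contradiction. So $P$ is holomorphic.

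If two functions $F$ make $P$ holomorphic, their difference is divisible by $\chi$. It vanishes at all values of a non-constant eigenvalue, and hence identically near $c$. This uniqueness also shows that the function we have constructed is real. Item 2 is proved.

*Step 4: the exponents.* Let $F$ be admissible, and define $L_x$ by (6) using $A,\Lambda,\lambda,Q$ at the point $x$. By (2), (5) and (9),
$$\nabla_XL_x=-\begin{pmatrix}0&X\\0&0\end{pmatrix}L_x-L_x\begin{pmatrix}0&PX\\0&0\end{pmatrix}.$$
The adjoint formula gives the $(0,1)$-derivative. Along a path in $M$ we thus have $\dot L=M_1L+LM_2$, with $M_1,M_2$ holomorphic in $t$. Integration shows that $L_x$ and $L$ have the same Smith form.

Suppose that $\rho(x)\ne0$. By (3), $\lambda R$ and $R\Lambda$ have no pole at $c$. So $\lambda$ and $\Lambda$ have no component along the generalised eigenspace $E_c$. Taking a Schur complement, we find that near $c$ the matrix $L_x$ is equivalent to
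$$(t-A|_{E_c})\oplus\mathrm{Id}\oplus(F/\chi).$$
Its non-zero exponents therefore come from the Jordan blocks on $E_c$ and from the order of $F/\tau^\kappa$. The latter is the largest, because $FR/\chi$ has no pole at $c$ by (5). ∎

**Remark 1.** Since $Q$ has no pole at a simple eigenvalue $\theta$,
$$F(\theta)=\chi'(\theta)\,\partial\theta\,H^{-1}\bar\partial\theta .$$
In the generic normal forms, the right-hand side is a separate free function for each non-constant eigenvalue. Theorem 1 says that eigenvalues which meet share this function, and that it is holomorphic at the collision.

## 3. Reducing $A$ to a pre-normal form

For a power series $S$ in $z,w$, let $\langle S\rangle$ be the sum of its terms that have degree at least two in $z$ and at least two in $w$. We use *Bochner coordinates* [Bo, Ca], in which the metric has a potential
$$\varphi=wH_0z+\langle\varphi\rangle .$$
To obtain them, normalise $\varphi$ to vanish on $z=0$ and on $w=0$, and take $H_0^{-1}\bar\partial\varphi(z,0)$ as the new $z$. They are unique up to a linear change.

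Let $D$ be a union of small disjoint discs centred at the points of $\Sigma$, symmetric under conjugation. A function $S$ holomorphic near $\partial D\times\{0\}$ splits uniquely as $S_++S_-$. Here $S_+$ is holomorphic for $t\in\overline D$, and $S_-$ is holomorphic outside $D$ and vanishes at $t=\infty$. We write $S\equiv0$ if $S_-=0$. Below, all Taylor coefficients in $x$ are meromorphic near $\Sigma$, so these congruences persist when the discs shrink.

Given $H_0,A_0,\Lambda_0$ and $q$, define
$$N=A_0+z\lambda_0,\qquad a=1-\lambda_0R_0z,\qquad f=m_0+q,\qquad G_0=wH_0R_0z .$$
Put $R_N=(t-N)^{-1}$. The formulas for a rank one perturbation give
$$\det(t-N)=a\chi_0,\qquad \lambda_0R_N=\lambda_0R_0/a=-\partial a/a .$$
For functions $\Phi$ and $G$ of $(t,x)$, set
$$\mathcal E(\Phi)=aa^*\,\frac{1-e^{-f\Phi}}{f}=aa^*\Big(\Phi-\frac f2\Phi^2+\cdots\Big),$$
$$\mathcal D_1G=\partial G\,(t-N)+G\lambda_0,\qquad \mathcal D_2G=\partial G\,(\Lambda_0+qz)-qG .$$
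The series defines $\mathcal E$ also when $f=0$.

**Lemma 2.** *For any $\Phi$, put $v=aa^*e^{-f\Phi}$. Then*
$$\mathcal D_1\mathcal E(\Phi)=v\,\partial\Phi\,(t-N),\qquad \mathcal D_2\mathcal E(\Phi)+a^*=v\Big(\partial\Phi\,(\Lambda_0+qz)+\frac1a\Big). \tag{11}$$
*Moreover, $\mathcal D_1G_0=wH_0$ and $\mathcal D_2G_0+a^*=1$.*

*Proof.* We have $\partial\mathcal E=v\,\partial\Phi-\mathcal E\lambda_0R_N$, which gives the first identity. For the second, use in addition
$$\lambda_0R_N(\Lambda_0+qz)+q=f/a,\qquad f\mathcal E=aa^*-v .$$
The last two formulas follow from $\partial G_0=wH_0R_0$ and $a^*=1-wH_0R_0\Lambda_0$. ∎

**Proposition 1.** *Let $(g,A)$ satisfy (1), and let $F$ be admissible, so that $F=\chi_0f$. In Bochner coordinates,*
$$A=N+\Lambda\,\partial\varphi,\qquad \Lambda=\Lambda_0+q(N)z. \tag{12}$$
*Let $u=\chi/\chi_0$. The matrix $HR/u$ has a unique potential $\Phi$ vanishing on $z=0$ and on $w=0$. It satisfies $\Phi=\Phi_-$ and $\varphi=\lim_{t\to\infty}t\Phi$. The function $W=\mathcal E(\Phi)-G_0$ satisfies*
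$$W=W^*=\langle W\rangle,\qquad \mathcal D_1W\equiv0,\qquad \mathcal D_2W\equiv0. \tag{13}$$

*Proof.* On $w=0$ we have $H=H_0$ and $\partial\varphi=0$, and $\nabla$ is ordinary differentiation. So $\lambda=\lambda_0$ and $A=N$ there. Integrating the second equation in (2) gives $A=N+\Lambda\partial\varphi$.

Still on $w=0$, consider
$$\pi=R_N(fz-\Lambda)+R_0\Lambda_0=R_N(\Lambda_0+qz-\Lambda). \tag{14}$$
It vanishes at $z=0$, and its derivative along $X$ is $R_N(f/a-m-B)X=PX$. Hence $\pi\equiv0$. Integrating (14) over $\partial D$ gives the formula for $\Lambda$.

By (3), $\bar\partial(1/u)=HR\Lambda/u$. Consequently
$$\frac{HR}u\,(t-N)=\frac Hu+\frac{HR\Lambda}{u}\,\partial\varphi=\bar\partial\Big(\frac{\partial\varphi}u\Big).$$
So the $(1,1)$-form with matrix $HR/u$ is $\bar\partial$-closed. Being real, it is closed. Its normalised potential $\Phi$ is real, satisfies $\Phi=\Phi_-$ and $t\Phi\to\varphi$, and
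$$u\,\partial\Phi\,(t-N)=\partial\varphi. \tag{15}$$

The function
$$\psi=f\Phi+\log\frac u{aa^*} \tag{16}$$
vanishes on $z=0$ and on $w=0$, and $\bar\partial\partial\psi=HP$. Thus $\psi\equiv0$, and $v=ue^{-\psi}$. By (12), $u=a(1-\partial\varphi\,R_N\Lambda)$. Substituting these relations, together with (14) and (15), into (11) gives
$$\mathcal D_1\mathcal E(\Phi)=e^{-\psi}\partial\varphi\equiv0,\qquad \mathcal D_2\mathcal E(\Phi)+a^*=e^{-\psi}(1+\partial\varphi\,\pi)\equiv0 .$$
Subtracting the formulas for $G_0$ yields the congruences in (13).

Finally, (15) shows that the part of $\Phi$ linear in $w$ has $z$-derivative $wH_0R_N/a=\partial(G_0/a)$. So this part is $G_0/a$, and $W$ has no terms of degree less than two in $w$. By reality, the same holds for $z$. ∎

## 4. Normal forms

We first solve (13). Let $H_0$ be any non-degenerate Hermitian matrix, $A_0$ any $H_0$-self-adjoint operator and $\Lambda_0$ any vector. Let $q$ be any real function holomorphic near the spectrum $\Sigma$ of $A_0$. Form $L$ by (6), and fix a Smith decomposition (7) near each $c\in\Sigma$.

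Introduce homogeneous coordinates $\xi=(z,s)^T$ with base point $\xi_0=(0,1)^T$, and put
$$y=(y_0,\dots,y_n)^T=U(t)\xi,\qquad y^*=\xi^*U^*(t).$$
A *system of free functions* is a collection of holomorphic germs $\Psi_{c,j}(y,y^*)$, for $c\in\Sigma$ and $1\le j\le k_1(c)$. Each is a germ at the point corresponding to $t=c$, $\xi=\xi_0$, and we require that

- $\Psi_{c,j}$ depends only on those $y_i,y_i^*$ for which $k_i(c)\ge j$;
- $\Psi_{c,j}$ is homogeneous of degree one in $y$ and of degree one in $y^*$;
- $\Psi_{\bar c,j}=\Psi_{c,j}^*$.

**Proposition 2.** *Up to congruence, the solutions of (13) are exactly the functions given near each $c\in\Sigma$ by*
$$W=\Big\langle\sum_{j=1}^{k_1(c)}\frac{\Psi_{c,j}(y,y^*)}{(t-c)^j}\Big\rangle,\qquad s=s^*=1, \tag{17}$$
*where $\Psi_{c,j}$ is a system of free functions.*

*Proof.* Extend $W$ homogeneously as $ss^*W(t,z/s,w/s^*)$. At $s=s^*=1$ its $\xi$-gradient is $(\partial W,\ W-\partial W\,z)$, so
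$$(\mathcal D_1W,\ \mathcal D_2W)=\partial_\xi W\cdot L .$$
By (7), the congruences in (13) and their conjugates become
$$\tau^{k_i}\frac{\partial W}{\partial y_i}\equiv0,\qquad \tau^{k_i}\frac{\partial W}{\partial y^*_i}\equiv0. \tag{18}$$

The sum inside the brackets in (17) satisfies (18). By homogeneity, its terms of degree less than two in $z$ form the linear function of $\xi$ that has the same gradient at $\xi_0$. This function satisfies (18) too, and the same applies to $w$. Hence (17) solves (13).

Conversely, let $W$ solve (13). We first show that it has a pole of finite order at $c$. If $k_0<\infty$, then (18) and Euler's identity give $\tau^{k_0}W\equiv0$.

Suppose that $k_0=\infty$. The first row of $U$ then annihilates $L$, so it equals $b(t)\,(-\lambda_0R_0,\ 1)$ with $b$ not identically zero. This $b$ is the value of $y_0$ at $\xi_0$. By (18) and $W=\langle W\rangle$,
$$\tau^{k_1}W\equiv\sum_{j,l\ge2}W_{jl}(t)\,(y_0-b)^j(y_0^*-b^*)^l .$$
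Euler's identity gives
$$(j+1)\,b\,W_{j+1,l}+(j-1)W_{jl}\equiv0\qquad(j\ge1).$$
Hence $b^{j-1}W_{jl}\equiv0$, and similarly $(b^*)^{l-1}W_{jl}\equiv0$.

If $b(c)\ne0$, it follows that $W_{jl}\equiv0$. If $b(c)=0$, the recurrence shows that $W_{jl}$ is congruent to a constant multiple of $b^\nu W_{j+\nu,l}$ for every $\nu$. For large $\nu$, the germ $b^\nu$ is divisible by $(b^*)^{l-1}$, so again $W_{jl}\equiv0$. Thus $\tau^{k_1}W\equiv0$.

We may therefore expand $W$ in powers of $\tau$ with $y,y^*$ fixed. Let $\Psi_{c,j}$ be the coefficient of $\tau^{-j}$. These coefficients inherit homogeneity and reality from $W$. By (18), $\Psi_{c,j}$ does not depend on $y_i,y_i^*$ when $k_i<j$. For $j>k_1$ it is therefore a constant multiple of $y_0y_0^*$, which the brackets erase. Since $W=\langle W\rangle$, we obtain (17). ∎

We call $(H_0,A_0,\Lambda_0,q,\Psi)$ a *set of data*. It is *reduced* if $f=0$ near each $c\in\Sigma$ whose algebraic multiplicity equals $k_1+\dots+k_n$.

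**Theorem 2.**

1. *For any set of data, with $W$ given by (17), there is a unique function $\Phi=\Phi_-$ that vanishes at $x=0$ and satisfies*
$$aa^*\,\frac{1-e^{-f\Phi}}{f}\equiv wH_0(t-A_0)^{-1}z+W. \tag{19}$$
*The formulas*
$$\varphi=\lim_{t\to\infty}t\,\Phi,\qquad A=A_0+z\lambda_0+\big(\Lambda_0+q(A_0+z\lambda_0)\,z\big)\,\partial\varphi \tag{20}$$
*define a real analytic Kähler metric with potential $\varphi$ and a self-adjoint solution $A$ of (1).*
2. *Every real analytic pair $(g,A)$ satisfying (1) has this form near any point, with reduced data.*
3. *Two reduced sets of data give isomorphic germs if and only if their tuples $(H_0,A_0,\Lambda_0,q,W_-)$ differ by a linear change of $z$.*

*Proof.* Put $G=G_0+W$. Equation (19) says that
$$\Phi=\big(G+\Phi-\mathcal E(\Phi)\big)_- . \tag{21}$$
The terms of a given degree in $x$ on the right involve only terms of $\Phi$ of lower degree. So (21) is a recursion with a unique formal solution. This solution is real and vanishes on $z=0$ and on $w=0$.

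For convergence, use the Banach algebra of absolutely convergent Laurent series on thin closed annuli about the circles of $\partial D$. The projection $S\mapsto S_-$ is bounded on it. The map $(\Phi,x)\mapsto(\mathcal E(\Phi)-G)_-$ is analytic and vanishes at $(0,0)$, where its $\Phi$-derivative is the identity. The implicit function theorem applies.

The part $\Phi^{(1)}$ of $\Phi$ linear in $w$ satisfies $a\Phi^{(1)}\equiv G_0$. Both sides are holomorphic outside $D$ and vanish at infinity, so they are equal. Hence $\varphi=wH_0z+\langle\varphi\rangle$. Thus $H=\bar\partial\partial\varphi$ is non-degenerate, and $z$ are Bochner coordinates.

Next we verify (1). Put $\Lambda=\Lambda_0+q(N)z$. Then
$$\Lambda_0+qz=\Lambda+(t-N)\pi,\qquad \pi=R_N\big(q(t)-q(N)\big)z\equiv0 .$$
Factor $v=aa^*e^{-f\Phi}$ as $ue^{-\psi}$, where $u=\exp(\log v)_-$ and $\psi\equiv0$. The function $u$ is real and equals $1$ at infinity.

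By (19), Proposition 2 and the formulas for $G_0$, both expressions in (11) are congruent to zero. The first gives $u\,\partial\Phi\,(t-N)\equiv0$. This function is also holomorphic outside $D$ and tends to $\partial\varphi$ at infinity. By Liouville's theorem it equals $\partial\varphi$.

The second expression then gives $u(\partial\Phi\,\Lambda+1/a)\equiv0$. By the same argument this function equals $1$. We have shown that
$$\partial\Phi\,(t-N)=\frac{\partial\varphi}u,\qquad \partial\Phi\,\Lambda=\frac1u-\frac1a. \tag{22}$$
Apply $\bar\partial$ to both equations. Since $N,\Lambda,a$ do not depend on $w$,
$$\bar\partial\partial\Phi\,(t-N)=\frac Hu+\bar\partial\Big(\frac1u\Big)\partial\varphi,\qquad \bar\partial\partial\Phi\,\Lambda=\bar\partial\Big(\frac1u\Big).$$
With $A=N+\Lambda\partial\varphi$, these combine to
$$H(t-A)^{-1}=u\,\bar\partial\partial\Phi. \tag{23}$$
The right-hand side is real. Taking the coefficient of $t^{-2}$ shows that $HA$ is real, so $A$ is self-adjoint. The second equation in (2) holds by the definition of $A$. This proves item 1.

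For item 2, take the admissible $F$ that vanishes near the passive eigenvalues. Propositions 1 and 2 give (19) and (20). An eigenvalue is passive exactly when its multiplicity equals $\kappa$, so the data are reduced by Theorem 1(3).

For item 3, we recover the data from the pair constructed in item 1. Clearly $H_0,A_0,\Lambda_0$ are the values at $\mathsf p$. By (22),
$$u=a(1-\partial\varphi\,R_N\Lambda)=\chi/\chi_0 .$$
By (23), $\Phi$ is then the potential described in Proposition 1. For $F=\chi_0f$ we have $HP=\bar\partial\partial\psi\equiv0$, so $F$ is admissible.

If the data are reduced, Theorem 1 identifies $F$ as the unique admissible function vanishing near the passive eigenvalues. Hence the pair, together with its Bochner coordinates, determines $q$ and $W_-=(\mathcal E(\Phi)-G_0)_-$. These coordinates are unique up to a linear change. Conversely, (19) and (20) depend only on the stated tuple and are invariant under linear changes. ∎

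For real $t\notin\Sigma$, formula (23) shows that $\Phi(t)$ is, up to a constant factor, a potential of the metric corresponding to $A-t$. So (19) gives both metrics of a c-projectively equivalent pair: if $A_0$ is invertible, a multiple of $\Phi(0)$ is a potential of $\hat g$.

**Remark 2.** Suppose that all the $y_i$, or all the $y_i^*$, allowed in $\Psi_{c,j}$ vanish at the base point. By homogeneity $\Psi_{c,j}$ is then linear in them, and it contributes nothing to (17). Otherwise, after division by non-vanishing variables $y_i$ and $y_l^*$, it is an arbitrary function of the ratios, subject only to the reality condition.

In the second case, $L(c)$ has both a left and a right null vector with non-zero last entry. The left one shows that $\lambda_0$ vanishes on $\ker(c-A_0)$. With the right one, this gives $\dim\ker L(c)>\dim\ker(c-A_0)$. If $A_0$ is diagonalisable, Theorem 1(3) then shows that $c$ is passive. Thus free functions occur at an active eigenvalue only when $A(\mathsf p)$ has a non-trivial Jordan block, and never for definite metrics.

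## 5. Examples

**Linear $q$.** Let $q=\mu+\nu t$, with the other data arbitrary. Put $G=G_0+W$ and
$$K=\lim_{t\to\infty}tG_-=wH_0z+\sum_{c\in\Sigma}\operatorname{Res}_{t=c}W .$$
Then $\Phi=-f^{-1}\log\big(1-fG_-/(aa^*)\big)$ solves (19). Hence
$$\varphi=-\frac1\nu\log(1-\nu K),$$
which is read as $\varphi=K$ when $\nu=0$.

**A scalar point with arbitrary $q$.** Let $A_0=0$, $\Lambda_0=0$ and $q(0)\ne0$. Then $W=0$, the potential depends only on $\sigma=wH_0z$, and
$$A=q(0)\varphi'(\sigma)\,zwH_0 .$$
The non-constant eigenvalue is $\theta=q(0)\sigma\varphi'(\sigma)$. Formula (16) gives $\Phi=-\big(q^{-1}\log(1-\theta/t)\big)_-$, so $\varphi=\int_0^\theta dt/q(t)$.

In the remaining examples $n=2$ and $H_0=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. We write $\Psi(\zeta)$ for an arbitrary real-valued analytic function of one complex variable that is divisible by $|\zeta|^4$.

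**A Jordan block along a real hypersurface.** Take $A_0=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$, $\Lambda_0=e_1$ and $q=1$. After adding $2\operatorname{Re}z_2$ to the potential, we get
$$\tilde\varphi=2\operatorname{Re}\big((1+z_1)\bar z_2\big)+|1+z_1|^2\,\Psi\Big(\frac{z_2}{1+z_1}\Big),\qquad A=(e_1+z)\,\partial\tilde\varphi .$$
The eigenvalues are $0$ and $\tilde\varphi$, and $A$ is a Jordan block where $\tilde\varphi=0$. This is a homogeneous Kähler metric of the type used by Fefferman [Fe].

**A Jordan block along a complex curve.** With the same $A_0$, take $\Lambda_0=0$ and $q=t$. Then
$$\varphi=-\log\big(1-2\operatorname{Re}(z_1\bar z_2)-\Psi(z_2)\big),\qquad A=A_0+z_2e_1\,\partial\varphi .$$
The eigenvalues are $0$ and $|z_2|^2e^{\varphi}$. The bound in Theorem 1(1) is attained.

**Isotropic eigenvalues.** Take $A_0=0$, $\Lambda_0=e_1$ and $q=0$. Then
$$\varphi=2\operatorname{Re}(z_1\bar z_2),\qquad A=\begin{pmatrix}\bar z_2&z_1+\bar z_1\\0&z_2\end{pmatrix}.$$
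Here $F$ vanishes identically, although neither eigenvalue is constant. The points with $\operatorname{Im}z_2\ne0$ are generic, yet the Killing fields with potentials $\operatorname{tr}A$ and $\det A$ span an isotropic plane there. As far as we can see, the separated-variable formulas of [BMR], in which the span of these fields is non-degenerate, do not include this case.

## 6. Summary

Near any point, a real analytic pair of c-projectively equivalent Kähler metrics is given by (17), (19) and (20). The parameters are:

- the algebraic data $(H_0,A_0,\Lambda_0)$, all values of which occur;
- one real germ $q(t)$ near the spectrum of $A_0$;
- the free functions $\Psi_{c,j}$, which are absent if $A$ has no constant eigenvalue.

Theorem 2(3) decides when two such germs are isomorphic.

In complex dimension two, the list of singular points is obtained by computing the exponents of (6) and applying Theorem 1(3). At a singular point $A_0$ has a double real eigenvalue, which we shift to $0$.

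If $A_0$ is a Jordan block, we may assume, up to the sign of $g$, that
$$H_0=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad A_0=\begin{pmatrix}0&1\\0&0\end{pmatrix},\quad \Lambda_0=\begin{pmatrix}\beta\\ \gamma\end{pmatrix},\quad\text{so that}\quad L(0)=\begin{pmatrix}0&-1&\beta\\0&0&\gamma\\ \bar\gamma&\bar\beta&-q(0)\end{pmatrix}.$$
If $A_0=0$, the form $H_0$ may have any signature. With $\Psi$ as in Section 5, the singular germs are as follows.

| $A(\mathsf p)$ | Conditions | Non-constant eigenvalues | $W$ in (19) |
|---|---|---|---|
| Jordan block | $\gamma\neq0$ or $q(0)\ne\lvert\beta\rvert^2$ | two | $0$ |
| Jordan block | $\gamma=0$, $q(0)=\lvert\beta\rvert^2$, $(\beta,q'(0))\ne(0,0)$ | one | $t^{-1}\lvert1+\bar\beta z_1\rvert^2\,\Psi\big(z_2/(1+\bar\beta z_1)\big)$ |
| scalar | $\Lambda_0\ne0$ | two | $0$ |
| scalar | $\Lambda_0=0$, $q(0)\ne0$ | one | $0$ |

In the omitted cases $\kappa=2$. Then $\operatorname{tr}A$ is constant, $A$ is parallel, and the point is generic.
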